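\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\bs{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-Similar Densities by Averaging and Rounding]
{Self-Similar Densities for Model Sets\\ by Averaging and Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Baake and Moody on the existence of
self-similar densities for systems of regular model sets. An invariant measure
on internal space is found by Ces\`aro averaging, its invariance forces it to
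have a continuous density, and Weyl's Theorem follows from rounding every
point of the embedding space to a lattice point. No contractivity is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A model set usually has no translational symmetry, yet it may be mapped into
itself by infinitely many affine inflations with a common linear part $Q$. It
is then natural to average over these mappings, and to ask for weights on the
points which the average reproduces. When several types of points are present,
one has model sets $\Lambda_1,\dots,\Lambda_n$ from one cut and project scheme,
coupled by sets $E_{ij}$ of translations with
\[
   Q\Lambda_j+u\;\subset\;\Lambda_i \qquad (u\in E_{ij})\, .
\]
Baake and Moody proved that such weights, called {\em self-similar densities},
exist for general locally compact Abelian internal spaces
\cite[Thm.~7.3]{BM3}.

Their proof constructs an invariant measure on internal space by contraction in
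a space of product measures. The measure is expanded into an infinite
convolution of matrices, and approximate units are used to show that this
expansion converges in norm, so that the limit has a density. The return to the
model sets relies on Schlottmann's density formula, which is quoted, and on an
approximation by step functions with Riemann measurable pieces.

The purpose of this paper is to show that two observations replace all of this.
First, the way in which the invariant measure is approached does not matter.
The averaging operator turns {\em every} measure into one with a bounded
density, and every density into a continuous one. So any fixed point will do,
and compactness supplies one. Second, a sum over a model set is {\em exactly}
the integral of a function whose argument has been rounded to the lattice. The
rounding can be arranged to move points arbitrarily little in internal space
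and by a bounded amount in physical space. One pointwise inequality then gives
Weyl's Theorem, with the weights, the normalization and the uniformity all
included.

Section~\ref{sec-fix} provides the fixed point, and Section~\ref{sec-aff} its
density. Section~\ref{sec-weyl} contains the rounding argument. The main
result, Theorem~\ref{main}, is assembled in Section~\ref{sec-dens}, and an
example follows in Section~\ref{sec-ex}. Along the way, we reprove the two
supporting theorems \cite[Thms.~4.4 and 6.2]{BM3} in their full generality.
Only textbook measure theory and functional analysis are assumed.

Self-similar densities were introduced in \cite{BM1,BM2} for Euclidean internal
spaces, where they were obtained from Fourier transforms and the spectral
theory of refinement operators \cite{JL}. Our tools are classical. The
averaging argument is that of Krylov and Bogolyubov \cite{KB}, the uniqueness
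argument is Hutchinson's \cite{Hut}, and the last step towards continuity, a
convolution of $L^1$ with $L^\infty$, is also used in \cite{BM3}. Thin
fundamental domains go back to Meyer \cite[Lemma~II.10]{Mey}; see
\cite[Lemma~2.3]{HR}. The closest relatives of Section~\ref{sec-weyl} are the
geometric proofs of the density formula by Schlottmann \cite{Sch}, which rests
on the same lemma (compare \cite[Sec.~3]{HR}), and by Pogorzelski, Richard and
Strungaru \cite{PRS}, who work with Leptin densities. We do not claim this
geometric idea as new. Rounding lets us apply it directly to weighted sums,
without first establishing the density formula. Other known routes use
dynamical systems \cite{M} or Poisson summation \cite{RS}.

\section{Multi-component families of mappings}\label{sec-fix}

Let $X_1,\dots,X_n$ be non-empty compact metric spaces. For each pair $(i,j)$,
let $F_{ij}$ be a possibly empty set of continuous mappings $X_j\to X_i$ which
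is compact in the topology of uniform convergence. Let $\sigma_{ij}$ be a
positive Borel measure on $F_{ij}$, of finite mass $s_{ij}$. We suppose that
there are numbers $m_1,\dots,m_n>0$ with
\begin{equation}\label{mass}
   \sum_{j=1}^n s_{ij}\,m_j \;=\; m_i\, ,\qquad 1\le i\le n\, .
\end{equation}

Let $\cP$ be the set of all tuples $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_i$ is
a positive Borel measure of mass $m_i$ on $X_i$. This set is convex, and it is
compact in the vague (weak-$*$) topology by the theorems of Riesz--Markov and
Banach--Alaoglu. Define the {\em averaging operator} $\cA$ by
\begin{equation}\label{avop}
   (\cA\mu)_i(\phi)\;=\;\sum_{j=1}^n\int_{X_j}\int_{F_{ij}}
   \phi(f(x))\dd\sigma_{ij}(f)\dd\mu_j(x)\, ,\qquad \phi\in C(X_i,\RR)\, .
\end{equation}
In other words, $(\cA\mu)_i=\sum_j\int (f.\mu_j)\dd\sigma_{ij}(f)$, with
$f.\mu_j$ the image of $\mu_j$ under $f$. Taking $\phi=1$ and using
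\eqref{mass}, we see that $\cA$ maps $\cP$ into itself. It is affine, and it is
vaguely continuous because the inner integral in \eqref{avop} is a continuous
function of $x$.

\begin{theorem}\label{fix}
Under these assumptions, the following statements hold.
\begin{enumerate}
\item There is an $\omega\in\cP$ with $\cA\omega=\omega$.
\item If all mappings in all $F_{ij}$ have Lipschitz constant at most $c<1$,
then $\omega$ is unique. Moreover, $\supp(\omega_i)\subset W_i$ for any
non-empty compact sets $W_i\subset X_i$ with $f(W_j)\subset W_i$ for all
$i,j$ and $f\in F_{ij}$, in particular for the attractor.
\end{enumerate}
\end{theorem}

\noindent{\sc Proof}:
Take any $\mu\in\cP$ and put $\mu^{(N)}=\frac1N\sum_{k=0}^{N-1}\cA^k\mu\in\cP$.
Then
\[
   \cA\mu^{(N)}-\mu^{(N)}\;=\;\tfrac1N\,(\cA^N\mu-\mu)\;\longrightarrow\;0\, ,
\]
so every cluster point of $(\mu^{(N)})$ is fixed by $\cA$. This proves Part 1.

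For Part 2, let $\omega,\omega'\in\cP$ be fixed points. Let $\Delta$ be the
supremum of $|\omega_i(\phi)-\omega_i'(\phi)|/m_i$ over all $i$ and all
$1$-Lipschitz functions $\phi$ on $X_i$. It is finite, since adding a constant
to $\phi$ does not change the difference. Each $\phi\circ f$ is $c$-Lipschitz,
so \eqref{avop} and \eqref{mass} give
\[
   |\omega_i(\phi)-\omega_i'(\phi)|\;\le\;\sum_j s_{ij}\,c\,\Delta\, m_j
   \;=\;c\,\Delta\, m_i\, .
\]
Hence $\Delta=0$. Lipschitz functions are dense in $C(X_i,\RR)$ by the
Stone--Weierstra{\ss} theorem, so $\omega=\omega'$. Finally, if each $\mu_i$
above is chosen with support in $W_i$, the same holds for all $\mu^{(N)}$ and
for their cluster points. \qed

\smallskip
Only Part 1 is needed for the main theorem.

\section{Affine families and continuous densities}\label{sec-aff}

Now let $H$ be a locally compact Abelian group (LCAG) with a translation
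invariant metric and Haar measure $\theta$. Let $A$ be a topological
automorphism of $H$. Its {\em modulus} $\alpha>0$ is defined by
$\int\phi(Az)\dd\theta(z)=\alpha\int\phi\dd\theta$.

\begin{prop}\label{cont}
Let $W_i\neq\varnothing$ and $D_{ij}$ be compact subsets of $H$ with
$AW_j+D_{ij}\subset W_i$. Let $h_{ij}\ge0$ be bounded Borel functions,
vanishing outside $D_{ij}$, whose integrals $s_{ij}$ satisfy \eqref{mass}. Then
there are continuous functions $g_i\ge0$ on $H$, vanishing outside $W_i$, such
that $\int g_i\dd\theta=m_i$ and, for every $y\in H$,
\begin{align}
   g_i(y)\;&=\;\sum_{j=1}^n\int_H h_{ij}(y-Az)\,g_j(z)\dd\theta(z)
   \label{ref1}\\
   &=\;\alpha\sum_{j=1}^n\int_H h_{ij}(u)\,g_j\bigl(A^{-1}(y-u)\bigr)
   \dd\theta(u)\, .\label{ref2}
\end{align}
If $A$ is a contraction, these functions are unique.
\end{prop}

\noindent{\sc Proof}:
Take $X_i=W_i$, let $F_{ij}$ consist of the mappings $z\mapsto Az+u$ with
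$u\in D_{ij}$, and give the parameter $u$ the distribution $h_{ij}\theta$. The
substitution $y=Az+u$ in \eqref{avop} and Fubini's theorem show that, for every
$\mu\in\cP$, the measure $(\cA\mu)_i$ has the $\theta$-density
\begin{equation}\label{density}
   y\;\longmapsto\;\sum_j\int_{W_j}h_{ij}(y-Az)\dd\mu_j(z)\, .
\end{equation}
This function is non-negative and vanishes outside $W_i$.

Let $\mu=\omega$ be a fixed point from Theorem~\ref{fix}, and let $g_i$ be the
function \eqref{density}. Then $\omega_i=g_i\theta$, so
$\int g_i\dd\theta=m_i$. Inserting $\omega_j=g_j\theta$ into \eqref{density}
gives \eqref{ref1} at every point, and the substitution $u=y-Az$ gives
\eqref{ref2}. The latter is a sum of convolutions of a bounded function with an
integrable one. It is therefore continuous, since translation is continuous in
$L^1(H)$.

Conversely, by \eqref{density}, any solution yields a fixed point
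$(g_i\theta)_i$ of $\cA$. So uniqueness follows from Theorem~\ref{fix}(2). \qed

\section{Rounding to the lattice and Weyl's Theorem}\label{sec-weyl}

In this Section, $H$ is an arbitrary LCAG with Haar measure $\theta$. A
{\em cut and project scheme} is given by a discrete subgroup $\tilde L$ of
$G=\RR^d\times H$ with compact quotient, which projects injectively to $\RR^d$
and densely to $H$. With $L\subset\RR^d$ its first projection, we write
$\tilde L=\{(x,x^*)\mid x\in L\}$, and we put
$\Lambda(D)=\{x\in L\mid x^*\in D\}$ for $D\subset H$. A compact set $D$ is
{\em Riemann measurable} if $\theta(\partial D)=0$.

We equip $G$ with the product $\tilde\theta$ of Lebesgue measure and $\theta$.
All relatively compact Borel fundamental domains of $\tilde L$ have the same
measure $|\tilde L|$, since each can be cut into finitely many pieces whose
lattice translates make up any other. Balls $B_r(a)\subset\RR^d$ may be taken
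with respect to any fixed norm $|\cdot|$.

\begin{lemma}\label{thin}
For every neighbourhood $V$ of $0$ in $H$, there are an $R>0$ and a relatively
compact Borel fundamental domain $T$ of $\tilde L$ with
$T\subset B_R(0)\times V$.
\end{lemma}

\noindent{\sc Proof}:
Choose an open, relatively compact neighbourhood $N\subset\RR^d\times V$ of $0$
with $(N-N)\cap\tilde L=\{0\}$. The set
$(\RR^d\times\{0\})+\tilde L=\RR^d\times L^*$ is dense in $G$. Hence the
translates $(t,0)+N$, $t\in\RR^d$, cover $G$ modulo $\tilde L$. As $G/\tilde L$
is compact, finitely many of them suffice, say $N_1,\dots,N_K$. Each meets any
coset of $\tilde L$ at most once, so we may take
\[
   T\;=\;\bigcup_{k=1}^K\Bigl(N_k\setminus\bigcup_{\ell<k}
   (N_\ell+\tilde L)\Bigr)\, . \eqno\qed
\]

\smallskip
Such a $T$ defines a {\em rounding}: every $(t,y)\in G$ lies in $(x,x^*)+T$ for
exactly one $x=x(t,y)\in L$. It satisfies $|t-x|\le R$ and $y-x^*\in V$, and
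the set of points rounded to a given $x$ has measure $|\tilde L|$.

\begin{theorem}[Weyl's Theorem]\label{weyl}
Let $D\subset H$ be compact and Riemann measurable. Let $f:H\to\RR$ vanish
outside $D$ and have a continuous restriction to $D$. Then, uniformly in
$a\in\RR^d$,
\[
   \lim_{r\to\infty}\frac{|\tilde L|}{\vol B_r(a)}
   \sum_{x\in L\cap B_r(a)}f(x^*)\;=\;\int_H f\dd\theta\, .
\]
\end{theorem}

\noindent{\sc Proof}:
Put $M=\sup|f|$ and fix $\varepsilon>0$. Since $\theta(\partial D)=0$, there
are a compact set $C\subset{\rm int}(D)$ and an open set $O\supset D$ with
$\theta(O\setminus C)<\varepsilon$. Choose a symmetric neighbourhood $V$ of $0$
so small that $C+V\subset D$, that $D+V\subset O$, and that
$|f(y')-f(y)|\le\varepsilon$ for all $y,y'\in D$ with $y-y'\in V$. Then, for
all $y,y'\in H$ with $y-y'\in V$,
\[
   |f(y')-f(y)|\;\le\;e(y):=\varepsilon\one_C(y)+2M\one_{O\setminus C}(y)
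   \qquad\text{and}\qquad |f(y')|\;\le\;M\one_O(y)\, .
\]

Take $T$ and $R$ from Lemma~\ref{thin}. For $r>R$, let $B=B_r(a)$, and let $S$
be the shell $r-R\le|t-a|\le r+R$. If $x=x(t,y)$, then $\one_B(x)=\one_B(t)$
unless $t\in S$. Consequently,
\begin{equation}\label{key}
   \bigl|\one_B(x)f(x^*)-\one_B(t)f(y)\bigr|
   \;\le\;\one_B(t)\,e(y)+M\,\one_S(t)\,\one_O(y)\, .
\end{equation}
Now integrate over $(t,y)\in G$. The integral of $\one_B(x)f(x^*)$ is exactly
the finite sum $|\tilde L|\sum_{x\in L\cap B}f(x^*)$, and that of
$\one_B(t)f(y)$ is $\vol(B)\int f\dd\theta$. So \eqref{key} gives
\[
   \biggl|\frac{|\tilde L|}{\vol B}\sum_{x\in L\cap B}f(x^*)
   -\int_H f\dd\theta\biggr|
   \;\le\;\varepsilon\bigl(\theta(D)+2M\bigr)
   +M\,\theta(O)\,\frac{\vol S}{\vol B}\, .
\]
The ratio $\vol S/\vol B=(1+R/r)^d-(1-R/r)^d$ does not depend on $a$ and tends
to $0$ as $r\to\infty$. Since $\varepsilon$ was arbitrary, we are done. \qed

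\smallskip
{\sc Remark}: The case $f=\one_D$ is the density formula of \cite{Sch} for
compact windows.

\section{Invariant weights on model sets}\label{sec-dens}

\subsection{The setting}

We fix a cut and project scheme whose internal space $H$ has a translation
invariant metric, together with the following data.
\begin{itemize}
\item[\bf S1] Regular model sets $\Lambda_i=\Lambda(W_i)$, $1\le i\le n$. Thus
each $W_i$ is compact, Riemann measurable, and the closure of its non-empty
interior.
\item[\bf S2] An invertible linear mapping $Q$ of $\RR^d$ with $QL\subset L$,
and a topological automorphism $A$ of $H$, of modulus $\alpha$, with
$(Qx)^*=Ax^*$ for $x\in L$.
\item[\bf S3] Possibly empty sets $E_{ij}\subset L$ with
$Q\Lambda_j+E_{ij}\subset\Lambda_i$, such that the closures
$D_{ij}=\overline{E_{ij}^*}$ satisfy $\theta(\partial D_{ij})=0$.
\item[\bf S4] Numbers $s_{ij}\ge0$ and $m_i>0$ which satisfy \eqref{mass}, with
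$s_{ij}=0$ whenever $\theta(D_{ij})=0$. We put $w_{ij}=s_{ij}/\theta(D_{ij})$,
and $w_{ij}=0$ if $\theta(D_{ij})=0$.
\end{itemize}
These conditions are part of the assumptions {\bf SS1}--{\bf SS6} and {\bf SS8}
of \cite{BM3}, where $E_{ij}$ and $D_{ij}$ are called $F_{ij}'$ and
$\mathcal F_{ij}'$. There, it is also assumed that $A$ is a contraction and
that the sets $Q\Lambda_j+E_{ij}$ cover $\Lambda_i$. We need neither.

If $QL\neq L$, the preimage of a point of $L$ under an inflation need not lie
in $L$. A function $p(x)=g(x^*)$ on $L$ extends naturally to $Q^{-1}L$ by
\begin{equation}\label{ext}
   p(Q^{-1}v)\;:=\;g(A^{-1}v^*)\, ,\qquad v\in L\, .
\end{equation}
One could instead extend it by zero. We treat both conventions.

\subsection{Self-similar densities}

It remains to apply Theorem~\ref{weyl} to the integrals of
Proposition~\ref{cont}.

\begin{theorem}\label{main}
Assume {\bf S1}--{\bf S4}. Then there are non-negative functions $p_i$ on $L$,
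supported on $\Lambda_i$ and of the form $p_i(x)=g_i(x^*)$ with $g_i$
continuous on $H$, such that, for all $i$ and all $x\in L$,
\begin{align}
   m_i\;&=\;\lim_{r\to\infty}\frac{|\tilde L|}{\vol B_r(a)}
   \sum_{v\in L\cap B_r(a)}p_i(v)\, ,\label{mean}\\
   p_i(x)\;&=\;\lim_{r\to\infty}\frac{\alpha\,|\tilde L|}{\vol B_r(a)}
   \sum_{j=1}^n w_{ij}\sum_{u\in\Lambda(D_{ij})\cap B_r(a)}
   p_j\bigl(Q^{-1}(x-u)\bigr)\, ,\label{selfsim}
\end{align}
where $p_j$ is extended by \eqref{ext}. If $p_j$ is extended by zero, then
\eqref{selfsim} holds with $|\det Q|$ in place of $\alpha$. All limits are
uniform in $a\in\RR^d$.
\end{theorem}

\noindent{\sc Proof}:
By {\bf S1}, the set $\Lambda_j^*=L^*\cap W_j$ is dense in $W_j$. Passing to
closures in $A\Lambda_j^*+E_{ij}^*\subset W_i$ gives $AW_j+D_{ij}\subset W_i$.
In particular, $D_{ij}$ is compact. Let $g_i$ be the functions of
Proposition~\ref{cont} for $h_{ij}=w_{ij}\one_{D_{ij}}$, and put
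$p_i(x)=g_i(x^*)$.

Theorem~\ref{weyl}, for $f=g_i$ and $D=W_i$, gives \eqref{mean}. Applied to
\[
   f(y)\;=\;h_{ij}(y)\,g_j\bigl(A^{-1}(x^*-y)\bigr)\, ,\qquad D=D_{ij}\, ,
\]
it shows that the limit in \eqref{selfsim} is the expression \eqref{ref2} at
the point $x^*$, which equals $g_i(x^*)=p_i(x)$.

If $p_j$ is extended by zero, only the points $u=x-Qv$ with $v\in L$
contribute. The condition $u\in B_r(a)$ says that $v$ lies in a ball $B'$ of
radius $r$ for the norm $|Q(\cdot)|$, and $\vol B'=\vol B_r(a)/|\det Q|$. The
$j$th summand in \eqref{selfsim} becomes $\sum_{v\in L\cap B'}f(v^*)$, where
now
\[
   f(z)\;=\;h_{ij}(x^*-Az)\,g_j(z)\, ,\qquad D=A^{-1}(x^*-D_{ij})\, .
\]
With the factor $|\det Q|$, Theorem~\ref{weyl} shows that the limit is the
expression \eqref{ref1} at $x^*$, which is again $p_i(x)$. \qed

\smallskip
{\sc Remark}: This contains \cite[Thm.~7.3]{BM3}. There, the inner sum of
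\eqref{selfsim} is printed with the running variable $x$, and $u$ is left free.
The range $u\in\Lambda(D_{ij})\cap B_r(a)$ is the one that corresponds to the
integral equation preceding that theorem; compare also condition {\bf ID2} of
\cite{BM2}. When $A$ is a contraction, the uniqueness in
Proposition~\ref{cont} shows that our $g_i$ are the functions obtained in
\cite{BM3}.

\section{A concrete example}\label{sec-ex}

The two conventions agree when $QL=L$. To see that they can differ, let
$L=\ZZ[\sqrt2\,]$ and $H=\RR$, with algebraic conjugation as the star map. Take
$n=1$, $W=[-1,1]$ and $s_{11}=m_1=1$. If $Q$ is multiplication by $2+\sqrt2$,
then $A$ is multiplication by $2-\sqrt2$, and $QL$ has index $2$ in $L$. The
translations $u$ with $Q\Lambda(W)+u\subset\Lambda(W)$ form the model set
$E=\Lambda(D)$, where $D=[1-\sqrt2,\sqrt2-1]$, and {\bf S1}--{\bf S4} hold.
Here,
\[
   \alpha\;=\;\frac{1}{2-\sqrt2}\, ,\qquad |\det Q|\;=\;2+\sqrt2\;=\;2\alpha\, .
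\]
By Theorem~\ref{main}, the preimages that lie in $L$ contribute exactly half of
the right-hand side of \eqref{selfsim}. The other half comes from
$Q^{-1}L\setminus L$.

\begin{thebibliography}{BM3}

\bibitem[BM1]{BM1}
M.~Baake and R.\thinspace V.~Moody,
\textit{Self-similarities and invariant densities for model sets},
preprint (1998), math-ph/9809006.

\bibitem[BM2]{BM2}
M.~Baake and R.\thinspace V.~Moody,
\textit{Multi-component model sets and invariant densities},
in: \textit{Aperiodic '97}, World Scientific, Singapore (1998), pp.~9--20;
math-ph/9809005.

\bibitem[BM3]{BM3}
M.~Baake and R.\thinspace V.~Moody,
\textit{Self-similar measures for quasicrystals},
in: \textit{Directions in Mathematical Quasicrystals}, CRM Monograph Series,
Amer.\ Math.\ Soc., Providence, RI (2000); math/0008063.

\bibitem[HR]{HR}
C.~Huck and C.~Richard,
\textit{On pattern entropy of weak model sets},
Discr.\ Comput.\ Geom.\ \textbf{54} (2015), 741--757; arXiv:1412.6307.

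\bibitem[Hut]{Hut}
J.\thinspace E.~Hutchinson,
\textit{Fractals and self-similarity},
Indiana Univ.\ Math.\ J.\ \textbf{30} (1981), 713--747.

\bibitem[JL]{JL}
Q.~Jiang and S.\thinspace L.~Lee,
\textit{Spectral properties of matrix continuous refinement operators},
Adv.\ Comput.\ Math.\ \textbf{7} (1997), 361--382.

\bibitem[KB]{KB}
N.~Kryloff and N.~Bogoliouboff,
\textit{La th\'eorie g\'en\'erale de la mesure dans son application \`a
l'\'etude des syst\`emes dynamiques de la m\'ecanique non lin\'eaire},
Ann.\ Math.\ \textbf{38} (1937), 65--113.

\bibitem[Mey]{Mey}
Y.~Meyer,
\textit{Algebraic Numbers and Harmonic Analysis},
North-Holland, Amsterdam (1972).

\bibitem[M]{M}
R.\thinspace V.~Moody,
\textit{Uniform distribution in model sets},
Canad.\ Math.\ Bull.\ \textbf{45} (2002), 123--130.

\bibitem[PRS]{PRS}
F.~Pogorzelski, C.~Richard and N.~Strungaru,
\textit{Leptin densities in amenable groups},
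arXiv:2107.04760.

\bibitem[RS]{RS}
C.~Richard and N.~Strungaru,
\textit{A short guide to pure point diffraction in cut-and-project sets},
J.\ Phys.\ \textbf{A 50} (2017), 154003; arXiv:1606.08831.

\bibitem[Sch]{Sch}
M.~Schlottmann,
\textit{Cut-and-project sets in locally compact Abelian groups},
in: \textit{Quasicrystals and Discrete Geometry}, ed.\ J.~Patera,
Fields Institute Monographs, vol.~10,
Amer.\ Math.\ Soc., Providence, RI (1998), pp.~247--264.

\end{thebibliography}

\end{document}
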